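\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Secrecy Capacity of the Wire-Tap Channel\\ in the Random Oracle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how far symmetric-key cryptography, modeled by a public random oracle, can move the limits of wire-tap coding. The legitimate parties make subexponentially many oracle queries, and the eavesdropper makes $e^{nE}$ queries, where $n$ is the block length. For every pair of discrete memoryless channels, we give a single-letter characterization of the trade-off among the message rate, the rate of the encoder's randomness, and the exponent $E$. The converse rests on a general attack: against any code, $e^{nC_s+o(n)}$ queries confine the message to a list of that size, where $C_s$ is the Csisz\'ar--K\"orner secrecy capacity. Thus $C_s$ bounds not only the rate of unconditional secrecy, but also the computational security per channel use of every code of higher rate. When the eavesdropper's channel is strictly less noisy than a main channel of full support, and the decoder has constantly many rounds of queries, polynomially many queries suffice.
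\end{abstract}

\section{Introduction}

In the wire-tap channel, a sender (Alice) transmits to a receiver (Bob) while an eavesdropper (Eve) observes the transmission through a second channel. Wyner \cite{wyner} found the largest rate of secret communication for degraded channels. Csisz\'ar and K\"orner \cite{ck78} found it in general: the secrecy capacity is $C_s=\max[I(V;Y)-I(V;Z)]$. Secrecy also consumes randomness at the encoder. The optimal amount was determined by Watanabe and Oohama \cite{wo} and, for more capable channels, by Bloch and Kliewer \cite{bk}.

Both limits concern an eavesdropper of unlimited computing power. A real system also has ciphers and hash functions. It can draw its dummy randomness from a pseudorandom generator, and it can use the wire-tap code to deliver a key. It may also combine hashing and coding in ways that have no such layered form. What remains of the two limits once all of this is allowed?

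With sufficiently strong cryptography, little remains. Ishai, Korb, Lou, and Sahai \cite{ikls} showed that ideal obfuscation permits secure communication whenever Bob's channel is not a degraded version of Eve's, even if $C_s=0$. Ishai, Jain, Lou, Sahai, and Zhandry \cite{ijlsz} obtained this for binary inputs from indistinguishability obfuscation and injective pseudorandom generators. These tools lie far beyond symmetric-key cryptography. To our knowledge, it was not known whether $C_s$ limits what symmetric-key cryptography can do over general channels.

We study this question in the random oracle model, the standard setting for limits of symmetric-key cryptography \cite{ir,bm}. Our main result is the exact trade-off among the message rate $R_s$, the randomness rate $R_d$, and the exponent $E$ of the number of Eve's queries. If $R_d<E$, the oracle is useless and the region of \cite{wo} is recovered. If $R_d\ge E$, further randomness has no value, and rates above $C_s$ may become possible, but only when $E\le C_s$. In particular, no code has exponential security when $C_s=0$.

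The main work is in the converse. The attack of Impagliazzo and Rudich \cite{ir} finds the queries common to Alice and Bob, but its analysis applies directly only if Eve can simulate Bob's observation. The converse of \cite{ck78} needs no simulation, but it requires any side information to be independent of the channel noise. The part of the oracle that Eve has read violates this requirement, because she chose it by looking at her channel output. We construct an eavesdropper for which this dependence is only $o(n)$ nats, and then remove it by a change of measure.

Several ingredients come from earlier work. Querying the points that Alice is likely to have queried is the method of \cite{ir,bm}. Lemma \ref{lem:list} is a list form of the strong converse for the wire-tap channel (cf.\ \cite{tw}), and we prove it by the blowing-up technique of \cite{ckbook}. Sending a key and encrypting under it is hybrid encryption, which appears in this context in \cite{ikls,ss}. Our direct part combines it with the observation of \cite{wo} that data decoded by Bob can serve as dummy randomness. Garg, Gunn, and Wang \cite{ggw} removed a random oracle in the presence of channel noise for a different primitive, pseudorandom codes.

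Section \ref{sec:main} states the problem and the results. Section \ref{sec:attack} constructs the attack. Section \ref{sec:proofs} proves the coding theorem, and Section \ref{sec:concl} concludes. Two lemmas and the polynomial attack are proved in the Appendix.

\section{Problem Formulation and Main Results}\label{sec:main}

\subsection{Problem Formulation}

Fix memoryless channels $P_{Y|X}$ and $P_{Z|X}$ on finite alphabets $\mathcal X,\mathcal Y,\mathcal Z$. Only these marginals matter, so we take $Y^n$ and $Z^n$ to be independent given $X^n$. Logarithms are natural, $\|\cdot\|$ is the total variation distance, and $P_{x^n}$ is the type of $x^n$.

All three parties can query an oracle $\cO:\{0,1\}^*\to\{0,1\}$ whose values are independent fair bits. Queries are classical and may be adaptive. Computation is free. A hash function with long outputs is obtained by reading several bits.

A \emph{code with $N$ queries} consists of two deterministic algorithms, each making at most $N$ queries for every oracle. The encoder maps a uniform message $S\in\mathcal S_n$ and uniform dummy randomness $A\in\mathcal A_n$ to $X^n$. The decoder maps $Y^n$ to $\hat S$. Here $S,A,\cO$ are independent, and $P_{err}=\Pr\{\hat S\ne S\}$. Let $S'$ be an independent uniform message, and define
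\[
\mathrm{Adv}(m)=\max_{\mathsf D}\big|\Pr\{\mathsf D^{\cO}(S,Z^n)=1\}-\Pr\{\mathsf D^{\cO}(S',Z^n)=1\}\big|,
\]
where $\mathsf D$ makes at most $m$ queries. For a code that ignores the oracle, this is $\|P_{SZ^n}-P_S\times P_{Z^n}\|$.

\begin{definition}
A triple $(R_d,R_s,E)$ with $R_d,R_s\ge0$ and $E>0$ is \emph{achievable} if there are codes with $N_n=e^{o(n)}$ queries such that $P_{err}\to0$, $\mathrm{Adv}(e^{nE})\to0$, and
\[
\limsup_{n\to\infty}\tfrac1n\log|\mathcal A_n|\le R_d,\qquad
\liminf_{n\to\infty}\tfrac1n\log|\mathcal S_n|\ge R_s .
\]
The region $\cR$ is the closure of the set of achievable triples within $\{E>0\}$.
\end{definition}

\subsection{Statements of General Results}

\begin{theorem}\label{thm:main}
A triple $(R_d,R_s,E)$ with $E>0$ belongs to $\cR$ if and only if there are $U\markov V\markov X\markov(Y,Z)$ satisfying one of the following three systems:
\begin{align}
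&R_s\le I(V;Y|U)-I(V;Z|U), && R_d\ge I(X;Z|U); \label{eq:r1}\\
&R_s\le I(V;Y|U)-I(V;Z|U), && R_d\ge E; \label{eq:r2}\\
&E\le I(V;Y|U)-I(V;Z|U), && R_d\ge E,\qquad R_s+E\le I(X;Y). \label{eq:r3}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:proofs}.
\end{IEEEproof}

System \eqref{eq:r1} is the unconditional region of \cite{wo}. In \eqref{eq:r2}, the dummy randomness is pseudorandom. In \eqref{eq:r3}, the confidential part of the code carries a key, and everything else carries ciphertext, including the randomness of the channel prefixing. For this reason the rate is limited by $I(X;Y)$ rather than $I(V;Y)$.

For an input distribution $P$, write $I(P)=I(X;Y)$ and
\[
\Delta(P)=\max\{I(V;Y|U)-I(V;Z|U):\ U\markov V\markov X\markov(Y,Z),\ P_X=P\}.
\]
The support lemma bounds the ranges of $U$ and $V$, as in \cite{ckbook,wo}. Hence the set in Theorem \ref{thm:main} is closed, $\Delta$ is upper semicontinuous, and $\max_P\Delta(P)=C_s$.

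\begin{remark}
Let $R_d\ge E$. If $E>C_s$, the largest rate is exactly $C_s$. If $C_s>0$ and $E\to0$, the largest rate tends to Bob's capacity $\max_PI(P)$. To see the latter, use $U$ in \eqref{eq:r3} to devote a fraction $E/C_s$ of the time to a distribution attaining $C_s$, and the rest to one attaining Bob's capacity.
\end{remark}

The main step of the converse is the following attack. For $c=C_s$, its condition on the type always holds.

\begin{theorem}\label{thm:attack}
Let $N_n=e^{o(n)}$ and $c\ge0$. There is $r_n=o(n)$ such that, for every code with $N_n$ queries, Eve can make at most $e^{nc+r_n}$ queries and output a list $\mathcal M$ of at most $e^{nc+r_n}$ messages with
\[
\Pr\{\Delta(P_{X^n})\le c,\ S\notin\mathcal M\}\le P_{err}+o(1).
\]
If $N_n$ is polynomial in $n$, one can take $r_n=O(n^{5/6}\log^{3/2}n)$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:attack}.
\end{IEEEproof}

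When $C_s=0$, this attack is subexponential but not polynomial. We can make it polynomial for decoders of bounded adaptivity. An algorithm has \emph{$d$ rounds} if it submits its queries in $d$ batches, each chosen from its input, its coins, and the answers to earlier batches.

\begin{theorem}\label{thm:poly}
Suppose that all entries of $P_{Y|X}$ are positive, and that for some $\delta>0$ we have $I(V;Y)\le(1-\delta)I(V;Z)$ whenever $V\markov X\markov(Y,Z)$. For every $d$ there is a constant $c_d$ with the following property. For all $n$, $N\ge2$ and $0<\varepsilon<1/2$, and every code with $N$ queries whose decoder has $d$ rounds, Eve can make $(N/\varepsilon)^{c_d}$ queries and output a list of at most that size which contains $S$ with probability at least $1-P_{err}-\varepsilon$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:poly}.
\end{IEEEproof}

One-way functions and collision-resistant hash functions exist relative to a random oracle. By the usual argument \cite{ir,rtv}, Theorem \ref{thm:poly} therefore excludes fully black-box constructions from these primitives, for such channels, of secure codes with superpolynomially many messages and constant-round decoders.

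\subsection{Numerical Examples}

In this subsection, rates and exponents are in bits and $R_d\ge E$.

Let $P_{Y|X}$ and $P_{Z|X}$ be binary symmetric with crossover probabilities $0.1$ and $0.2$. The uniform input maximizes both $I(P)$ and $\Delta(P)$, with values approximately $0.531$ and $C_s\approx0.253$. The largest secure rate is about $0.531-E$ for $E\le C_s$. As $E$ passes $C_s$, it jumps from $0.278$ down to $0.253$ and stays there. So the exponent in Theorem \ref{thm:attack} cannot be lowered in general.

Now let $P_{Z|X}$ be an erasure channel with erasure probability $0.3$. Bob's channel is not a degraded version of Eve's, so secure codes exist under the assumptions of \cite{ijlsz}. However, $I(V;Y)\le0.64\,I(V;X)$ and $I(V;Z)=0.7\,I(V;X)$. By Theorem \ref{thm:main}, no positive rate is achievable for any $E>0$. Theorem \ref{thm:poly} also applies.

\section{Finding the Common Queries}\label{sec:attack}

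A \emph{sender} is an algorithm that uses finitely many coins, makes a set $Q$ of at most $N$ queries, and outputs $X^n$. Its \emph{view} $\Omega$ consists of its coins and the answers it receives. Given $\Omega$, the oracle values outside $Q$ are independent fair bits. We restrict the oracle to the finite set $\mathcal D$ of points that the legitimate parties can ever query, and call an element of $\{0,1\}^{\mathcal D}$ a \emph{table}. The symbol for an algorithm also denotes the set of points it queries.

We use the blowing-up inequality \cite{marton}: if $\mu$ is a product measure on $n$ coordinates, and the sets $\mathcal F,\mathcal G$ are at Hamming distance at least $r$, then
\begin{equation}\label{eq:blow}
\mu(\mathcal F)\mu(\mathcal G)\le e^{-r^2/n}.
\end{equation}
For $1\le r\le n$, a ball of radius $r$ in $\mathcal Y^n$ or $\mathcal Z^n$ has at most $e^{b(r)}$ points, where $b(r)=r\log(en|\mathcal Y||\mathcal Z|/r)$. Note that $b(r)=o(n)$ if $r=o(n)$. Put $\ell=\log(nN)$.

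The first lemma involves no oracle. It converts Bob's lists into lists for Eve.

\begin{lemma}\label{lem:list}
Let $\ell\le w=o(n)$ and $c\ge0$. Let $\cL(y^n)$, $y^n\in\mathcal Y^n$, be sets of at most $N$ items. Call an item $q$ \emph{heavy} for $x^n$ if $\Pr\{q\in\cL(Y^n)\,|\,x^n\}\ge e^{-\ell}$. For large $n$ there are sets $\cL'(z^n)$ with
\[
\log|\cL'(z^n)|\le nc+O\big(b(3\sqrt{nw})\big)
\]
such that, for every $x^n$ with $\Delta(P_{x^n})\le c$,
\[
\Pr\{\cL'(Z^n)\text{ misses an item heavy for }x^n\,|\,x^n\}\le e^{-w}.
\]
The implied constant depends only on the alphabets.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:list}.
\end{IEEEproof}

Let $\sT$ be a deterministic oracle algorithm with input $\xi$. The input may include coins, and variables that $\sT$ ignores. The \emph{completed table} $\sigma_\sT$ agrees with $\cO$ on the points queried by $\sT$, and has fresh fair bits elsewhere. The set $\sT$ is a function of $(\xi,\sigma_\sT)$. Write $D(\sigma\|\sigma')$ for the divergence between the conditional laws of two tables given $(X^n,\xi)$, averaged over $(X^n,\xi)$. Let $J(\sT)$ be this divergence between $\sigma_\sT$ and an independent uniform table.

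\begin{lemma}\label{lem:table}
(a) If $\xi\markov\Omega\markov\cO$, then $\sigma_\sT$ can be realized so that it agrees with $\cO$ outside $Q\setminus\sT$, without changing the law of $(\Omega,\xi,\sigma_\sT)$.

(b) If $\xi\markov X^n\markov(\Omega,\cO)$, then $0\le J(\sT)\le n\log|\mathcal X|$. Moreover, if $\sT\cup\sT'$ denotes the algorithm that runs both $\sT$ and $\sT'$, then
\[
D(\sigma_{\sT\cup\sT'}\|\sigma_\sT)=J(\sT\cup\sT')-J(\sT)\le\Ex\,|(Q\cap\sT')\setminus\sT| .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:table}.
\end{IEEEproof}

\begin{proposition}\label{prop:common}
Let $N=e^{o(n)}$ and $c\ge0$. There is $r_n=o(n)$ such that, for every sender and every deterministic algorithm $\sB$ with input $Y^n$, each making at most $N$ queries, some algorithm $\sE$ with input $Z^n$ and at most $e^{nc+r_n}$ queries satisfies
\[
\Pr\{\Delta(P_{X^n})\le c,\ Q\cap\sB\not\subset\sE\}=o(1).
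\]
For polynomial $N$, one can take $r_n=O(n^{5/6}\log^{3/2}n)$.
\end{proposition}
\begin{IEEEproof}
Let $t=\sqrt{n\ell}$. The parameters $w$ and $k$ are chosen at the end.

\emph{Step 1: lists.} For each table $\sigma$, apply Lemma \ref{lem:list} to the query sets $\cL(y^n)=\sB^\sigma(y^n)$. This gives lists $\cL'(z^n,\sigma)$ of size at most an integer $M$, where $\log M=nc+O(b(3\sqrt{nw}))$. Let $\mathcal F$ be the set of triples $(x^n,z^n,\sigma)$ such that $\Delta(P_{x^n})\le c$ and $\cL'(z^n,\sigma)$ misses a point that is heavy for $x^n$ under $\sigma$.

\emph{Step 2: the budget.} Let $J^*(m)$ be the maximum of $J(\sT)$ over deterministic algorithms with input $Z^n$ and at most $m$ queries. Put $m_0=n^2NM$ and $m_{j+1}=2e^{b(t)}m_j$. Since $0\le J^*\le n\log|\mathcal X|$, some $0\le j<k$ satisfies
\begin{equation}\label{eq:pigeon}
J^*(m_{j+1})-J^*(m_j)\le \frac{n\log|\mathcal X|}{k}.
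\end{equation}
Let $\sT_0$ attain $J^*(m_j)$.

\emph{Step 3: the attack.} First, $\sE$ runs $\sT_0$ on every sequence within distance $t$ of $Z^n$. Then, as long as some unqueried point $q$ satisfies
\[
\Pr\{q\in Q\,|\,Z^n,\text{ answers so far}\}\ge\frac1{nM},
\]
it queries the first such point, stopping after at most $m_0$ of these queries. The total number of queries is at most $m_{j+1}\le m_k$.

Each query of the second phase finds a new point of $Q$ with conditional probability at least $1/(nM)$. The expected length of this phase is therefore at most $nMN$, and the limit $m_0$ is reached with probability at most $1/n$. If the limit is not reached, every unqueried point lies in $Q$ with conditional probability below $1/(nM)$. The list $\cL'(Z^n,\sigma_\sE)$ depends only on what $\sE$ has seen and on fresh bits. Hence
\begin{equation}\label{eq:closed}
\Pr\{Q\cap\cL'(Z^n,\sigma_\sE)\not\subset\sE\}\le 2/n .
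\end{equation}

\emph{Step 4: removing the dependence on Eve's noise.} Let $\tilde Z^n$ be a second, conditionally independent output of Eve's channel on input $X^n$. Let $\sH$ be the run of $\sT_0$ on $\tilde Z^n$, and take $\xi=(Z^n,\tilde Z^n)$. Then $J(\sH)=J^*(m_j)$. Also, $\sigma_\sH$ is independent of $Z^n$ given $X^n$, so
\begin{equation}\label{eq:ideal}
\Pr\{(X^n,Z^n,\sigma_\sH)\in\mathcal F\}\le e^{-w}.
\end{equation}

Fix $(\Omega,\cO)$ and $q\in Q$, and let $\mathcal G_q$ be the set of inputs on which $\sT_0$ queries $q$. If $q\in\sH\setminus\sE$, then $\tilde Z^n\in\mathcal G_q$, while $Z^n$ is at distance more than $t$ from $\mathcal G_q$. By \eqref{eq:blow}, this has probability at most $e^{-\ell}$. Thus $\Ex|(Q\cap\sH)\setminus\sE|\le1/n$. Lemma \ref{lem:table}(b) gives
\begin{equation}\label{eq:d1}
D(\sigma_{\sE\cup\sH}\|\sigma_\sE)=J(\sE\cup\sH)-J(\sE)\le 1/n .
\end{equation}
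Since $J(\sE)\le J^*(m_{j+1})$, the same lemma with \eqref{eq:pigeon} and \eqref{eq:d1} gives
\begin{equation}\label{eq:d2}
D(\sigma_{\sE\cup\sH}\|\sigma_\sH)=J(\sE\cup\sH)-J^*(m_j)\le\frac{n\log|\mathcal X|}{k}+\frac1n .
\end{equation}
For any laws $\mu,\nu$, data processing gives $\mu(\mathcal F)\log(1/\nu(\mathcal F))\le D(\mu\|\nu)+\log2$. We apply this to \eqref{eq:ideal} and \eqref{eq:d2}, and Pinsker's inequality to \eqref{eq:d1}. The result is
\begin{equation}\label{eq:real}
\Pr\{(X^n,Z^n,\sigma_\sE)\in\mathcal F\}\le\frac{n\log|\mathcal X|}{kw}+\frac2w+\frac1{\sqrt n}.
\end{equation}

\emph{Step 5: the first missed query.} Realize $\sigma_\sE$ as in Lemma \ref{lem:table}(a), with $\xi=(Y^n,Z^n)$. This does not affect \eqref{eq:closed} or \eqref{eq:real}. Suppose that $\Delta(P_{X^n})\le c$ and that $\sB^\cO(Y^n)$ queries a point of $Q\setminus\sE$. The first such point $q$ is also queried by $\sB^{\sigma_\sE}(Y^n)$. One of the following then holds.
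\begin{itemize}
\item The point $q$ is not heavy for $X^n$ under $\sigma_\sE$. Since $Y^n$ is independent of $(Q,\sigma_\sE)$ given $X^n$, a union bound over $Q$ shows that this has probability at most $Ne^{-\ell}=1/n$.
\item The point $q$ lies in $\cL'(Z^n,\sigma_\sE)$. This is bounded by \eqref{eq:closed}.
\item The point $q$ is heavy and lies outside $\cL'(Z^n,\sigma_\sE)$. This is bounded by \eqref{eq:real}.
\end{itemize}

The failure probability thus tends to zero if $kw/n\to\infty$. The number of queries satisfies
\[
\log m_k\le nc+O\big(b(3\sqrt{nw})+k\,b(t)\big).
\]
Since $b(t)=o(n)$, we can let $k\to\infty$ so slowly that $k\,b(t)=o(n)$, and take $w=\max\{\ell,n/\sqrt k\}$. For polynomial $N$, take $k=\lceil n^{1/3}\rceil$ and $w=n^{2/3}\log n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:attack}]
Assign to each message $s$ its own oracle point $\langle s\rangle$ that the code never uses. Let the encoder make the additional query $\langle S\rangle$, and the decoder the additional query $\langle\hat S\rangle$. If $\hat S=S$, this is a common query. Apply Proposition \ref{prop:common}, and put $\mathcal M=\{s:\langle s\rangle\in\sE\}$.
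\end{IEEEproof}

\section{Proofs of Main Results}\label{sec:proofs}

We use the following result on codes without an oracle \cite[Corollary 9 and Remark 3]{wo}. Codes of rates $(R_d,R_s)$ with $P_{err}\to0$ and $I(S;Z^n)\to0$ exist if \eqref{eq:r1} holds for some $(U,V,X)$. Conversely, \eqref{eq:r1} is necessary even if only $I(S;Z^n)=o(n)$ is required.

\subsection{Proof of Direct Part of Theorem \ref{thm:main}}

System \eqref{eq:r1} is achievable by this result and Pinsker's inequality.

For the other two systems, we may assume that all inequalities involving $E$ are strict, since $\cR$ is closed. Fix a small $\gamma>0$ with $E+\gamma<R_d$. The encoder's only randomness is a uniform key $K\in\mathcal K$ of rate $E+\gamma$. It reads a string $\omega=(\cO(K,1),\cO(K,2),\ldots)$ of $O(n)$ bits. This string is uniform and independent of $(S,K)$.

In the \emph{ideal experiment}, $\omega$ is drawn independently of $\cO$ as well. The real experiment is obtained from it by writing $\omega$ into the oracle at the points with prefix $K$. So Eve behaves identically in the two experiments unless she queries such a point.

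\paragraph{System \eqref{eq:r2}}
Take a code of rate $R_s$ for \eqref{eq:r1}. Generate its dummy randomness from $\omega$, which can be done within total variation distance $2^{-n}$. In the ideal experiment, Eve's advantage tends to zero, and $K$ is independent of everything she sees. She queries a point with prefix $K$ with probability at most $e^{nE}/|\mathcal K|\to0$.

\paragraph{System \eqref{eq:r3}}
By continuity, assume that $X=\varphi(V,T)$, where $T$ is uniform on $\{0,1\}^a$ and independent of $(U,V)$. Let $\mathcal S_n=\mathcal J_0\times\mathcal J_1\times\mathcal J_2$, where the factors are sets of binary strings with rates
\[
[I(U;Y)-\gamma]^+,\qquad I(V;Y|U)-E-2\gamma,\qquad [I(X;Y|V)-\gamma]^+ .
\]
For small $\gamma$, the second rate exceeds $I(V;Z|U)$, and the sum is at least $I(X;Y)-E-4\gamma>R_s$.

Draw codewords $u^n(j_0)$ from $P_U^n$, and codewords $v^n(j_0,j_1,k)$ from $P^n_{V|U}(\cdot|u^n(j_0))$. The encoder splits $\omega$ into a pad $\Pi$ and two elements $\alpha,\beta$ of the field $\mathrm{GF}(2^{an})$, in which $\mathcal J_2$ is embedded. It computes
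\[
(J_0,J_1,J_2)=S\oplus\Pi,\qquad T^n=\alpha J_2+\beta,\qquad X_i=\varphi\big(v_i(J_0,J_1,K),T_i\big).
\]
The sequence $T^n$ is uniform and independent of the indices. So $v^n$ passes through the memoryless channels $P_{Y|V}$ and $P_{Z|V}$.

Bob decodes $J_0$, and then $(J_1,K)$, by joint typicality. He reads $\omega$ from the oracle and decodes $J_2$ from the codewords $\alpha j+\beta$. These codewords are uniform and pairwise independent, and $I(T;Y|V)=I(X;Y|V)$. By the packing lemma, the average error probability of all three steps tends to zero. Bob then removes the pad.

The rate of $\mathcal J_1$ exceeds $I(V;Z|U)$. The resolvability bound of \cite{hayashi}, applied conditionally on $u^n$ as in \cite{wo}, shows that the expected divergence between $P_{Z^n|J_0K}$ and $P^n_{Z|U}(\cdot|u^n(J_0))$ tends to zero. We can therefore fix codebooks for which $P_{err}\to0$ and $\epsilon_n=\|P_{KZ^n}-P_K\times P_{Z^n}\|\to0$.

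In the ideal experiment, $(S,S',\cO)$ is independent of $(K,Z^n)$. Eve has no advantage there, and she queries a point with prefix $K$ with probability at most $e^{nE}/|\mathcal K|+\epsilon_n$. Hence $\mathrm{Adv}(e^{nE})\le2(e^{nE}/|\mathcal K|+\epsilon_n)\to0$. \hfill\IEEEQED

\subsection{Proof of Converse Part of Theorem \ref{thm:main}}

Let $(R_d,R_s,E)$ be achievable, and fix a sequence of codes that achieves it.

\begin{lemma}\label{lem:small}
If $R_d<E$, then \eqref{eq:r1} holds for some $(U,V,X)$.
\end{lemma}
\begin{IEEEproof}
Let $P_s$ be the law of $Z^n$ given $S=s$ and $\cO$. On input $(s,z^n)$, Eve draws a uniform message $S''$ and computes $P_s$ and $P_{S''}$. This takes at most $2N_n|\mathcal A_n|\le e^{nE}$ queries for large $n$. She accepts if $P_s(z^n)>P_{S''}(z^n)$, and breaks ties with a fair coin.

By symmetry, she accepts $(S',Z^n)$ with probability $\frac12$, and she accepts $(S,Z^n)$ with probability $\frac12+\frac12\Ex\|P_S-P_{S''}\|$. Hence $\Ex\|P_S-P_{S''}\|\to0$. By convexity and averaging, we can fix an oracle for each $n$ so that $P_{err}\to0$ and $\|P_{SZ^n}-P_S\times P_{Z^n}\|\to0$. Continuity of the entropy gives $I(S;Z^n)=o(n)$, and the converse of \cite{wo} applies.
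\end{IEEEproof}

If $R_d\ge E$ and $R_s\le C_s$, then \eqref{eq:r2} holds. It remains to treat $R_d\ge E$ and $R_s>C_s$. We show that, for every $0<\gamma<E$,
\begin{align}
\Pr\{\Delta(P_{X^n})\le E-\gamma\}&\to0,\label{eq:c1}\\
\Pr\{I(P_{X^n})\le R_s+E-\gamma\}&\to0.\label{eq:c2}
\end{align}
These imply that some $P$ has $\Delta(P)>E-\gamma$ and $I(P)>R_s+E-\gamma$. Letting $\gamma\to0$, compactness and upper semicontinuity give \eqref{eq:r3}.

\paragraph{Proof of \eqref{eq:c1}}
Apply Theorem \ref{thm:attack} with $c=\min\{E-\gamma,C_s\}$, and let Eve accept $(s,z^n)$ if $s\in\mathcal M$. For large $n$ she makes fewer than $e^{nE}$ queries. She accepts $(S',Z^n)$ with probability at most $e^{nC_s+o(n)}/|\mathcal S_n|\to0$. She accepts $(S,Z^n)$ with probability at least $\Pr\{\Delta(P_{X^n})\le E-\gamma\}-o(1)$. Security now gives \eqref{eq:c1}.

\paragraph{Proof of \eqref{eq:c2}}
Let $\mathcal E$ be the event in \eqref{eq:c2}, and write $N=N_n$. Let $Q$ and $\sB$ be the query sets of the encoder and the decoder, and let $g^\sigma(y^n)$ be the decoder's output with table $\sigma$. Put $\theta=e^{-n(E-\gamma/2)}$. Call $q$ \emph{rare for $s$} if $\Pr\{q\in Q\,|\,S=s,\cO\}\le\theta$.

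We first show that
\begin{equation}\label{eq:rare}
\Pr\{\mathcal E,\ \hat S=S,\ Q\cap\sB\text{ contains a point rare for }S\}\to0 .
\end{equation}
Let $\nu$ be the uniform mixture, over all input types $P$, of the i.i.d.\ output laws $(PP_{Y|X})^n$. There are polynomially many types. So, by Chebyshev's inequality, with probability $1-o(1)$ we have
\[
P^n_{Y|X}(Y^n|X^n)\le e^{n(I(P_{X^n})+\gamma/4)}\nu(Y^n).
\]
For fixed $\cO$ and $y^n$, the probability over $(S,A)$ that $S=g^\cO(y^n)$ and that $Q$ contains a point of $\sB^\cO(y^n)$ rare for $S$ is at most $N\theta/|\mathcal S_n|$. Summing over $y^n$, the probability in \eqref{eq:rare} is at most
\[
o(1)+e^{n(R_s+E-3\gamma/4)}\,\frac{N\theta}{|\mathcal S_n|}\le o(1)+e^{-n\gamma/4+o(n)} .
\]
This proves \eqref{eq:rare}.

A \emph{batch for $s$} consists of $\lceil nN/\theta\rceil$ runs of the encoder on the message $s$, with independent dummy randomness. On input $(s,z^n)$, Eve runs $nN$ batches for independent uniform messages; call this $\sT$. She then runs one batch for $s$; call this $\sT'$. For large $n$ these take fewer than $e^{nE}$ queries. She forms $\sigma=\sigma_{\sT\cup\sT'}$ and accepts if $s\in\cL'(z^n,\sigma)$. Here $\cL'(\cdot,\sigma)$ is given by Lemma \ref{lem:list} for the one-element lists $\{g^\sigma(y^n)\}$, with $c=C_s$ and $w=\ell$. Its size is at most $e^{nC_s+o(n)}$.

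Suppose that $s=S$. Except with probability at most $Ne^{-nN}$, the batch $\sT'$ contains every point of $Q$ that is not rare for $S$. By \eqref{eq:rare} and Lemma \ref{lem:table}(a), we have $g^\sigma(Y^n)=S$ with probability at least $\Pr\{\mathcal E\}-o(1)$. Given $X^n$, the pair $(S,\sigma)$ is independent of $(Y^n,Z^n)$. Hence $S$ is heavy for $X^n$ under $\sigma$ with probability at least $\Pr\{\mathcal E\}-o(1)$. By Lemma \ref{lem:list}, Eve accepts with probability at least $\Pr\{\mathcal E\}-o(1)$.

Suppose that $s=S'$. Given $(\Omega,\cO)$, all $nN+1$ batches are then i.i.d. A given point of $Q$ lies in the last batch and in no other with probability at most $1/(nN)$. By Lemma \ref{lem:table}(b) and Pinsker's inequality, replacing $\sigma$ with $\sigma_\sT$ changes the acceptance probability by at most $n^{-1/2}$. Since $S'$ is independent of $(Z^n,\sigma_\sT)$, Eve accepts with probability at most $e^{nC_s+o(n)}/|\mathcal S_n|+n^{-1/2}\to0$.

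Security therefore forces $\Pr\{\mathcal E\}\to0$. \hfill\IEEEQED

\section{Conclusion}\label{sec:concl}

We determined the capacity region of the wire-tap channel with limited randomness in the random oracle model. Symmetric-key cryptography can raise the rate above $C_s$, but the security exponent of such a code is at most $C_s$.

One question remains open. When $C_s=0$, Theorem \ref{thm:attack} excludes exponential security for all codes, whereas Theorem \ref{thm:poly} excludes superpolynomial security only for constant-round decoders and under a strictness condition. We do not know whether a polynomial attack exists against decoders of unbounded adaptivity.

\appendix

\subsection{Proof of Lemma \ref{lem:list}}\label{app:list}

It suffices to treat one type $P$ with $\Delta(P)\le c$, and then take the union of the lists over types. Let $\mathcal G$ be the set of pairs $(q,x^n)$ such that $x^n$ has type $P$ and $q$ is heavy for $x^n$. Each $x^n$ has at most $Ne^\ell\le e^{2\ell}$ heavy items, so $\log|\mathcal G|=O(n)$.

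Let $\cL^+(y^n)$ be the union of $\cL$ over the ball of radius $r=\sqrt{2n\ell}$ around $y^n$. By \eqref{eq:blow}, every pair in $\mathcal G$ satisfies $\Pr\{q\notin\cL^+(Y^n)\,|\,x^n\}\le e^{-\ell}\le1/n$.

Let $(V,X^n)$ be uniform on any nonempty $\mathcal G'\subset\mathcal G$. Fano's inequality for lists gives $H(V|Y^n)\le\ell+b(r)+O(1)$. With $U_i=(Y^{i-1},Z_{i+1}^n)$, the Csisz\'ar--K\"orner identity \cite{ck78} gives
\[
I(V;Y^n)-I(V;Z^n)=\sum_{i=1}^n\big[I(V;Y_i|U_i)-I(V;Z_i|U_i)\big]\le n\Delta(P).
\]
The inequality holds because the input at a uniformly random time has law $P$. Hence $H(V|Z^n)\le h$, where $h=nc+\ell+b(r)+O(1)$. We may assume $c\le C_s$, so that $h=O(n)$.

The list $\{q:P_{V|Z^n}(q|z^n)\ge e^{-h-1}\}$ has at most $e^{h+1}$ items. By Markov's inequality, it contains $V$ with probability at least $1/(h+1)$. Put $a=1/(2h+2)$. Then, for at least a fraction $a$ of the pairs $(q,x^n)\in\mathcal G'$, this list contains $q$ with probability at least $a$ given $x^n$.

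Start with $\mathcal G'=\mathcal G$, remove these pairs, and repeat. After $O(n^2)$ repetitions no pair remains. Let $\cL''(z^n)$ be the union of the lists obtained. Let $\cL'(z^n)$ be the union of $\cL''$ over the ball of radius $3\sqrt{nw}$ around $z^n$. This has the stated size. By \eqref{eq:blow}, it misses a given heavy item with probability at most $e^{-9w}/a$. The union bound over the heavy items gives $e^{2\ell-9w}/a\le e^{-w}$ for large $n$. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:table}}\label{app:table}

(a) Given $\Omega$, $\xi$, and the answers to $\sT$, the values of $\cO$ outside $Q\cup\sT$ are independent fair bits. They can therefore serve as the fresh bits of $\sigma_\sT$ at these points.

(b) Fix $(x^n,\xi)$. Let $\mu$ be the law of $\cO$ given $x^n$, and let $\mu_0$ be the uniform law. The possible runs of $\sT$ partition the tables into subcubes. On a subcube $C$, the law of $\sigma_\sT$ has the constant density $\mu(C)/\mu_0(C)$ with respect to $\mu_0$. Now let $C$ be the subcube that contains $\cO$. Then
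\[
0\le J(\sT)=\Ex\log\frac{\mu(C)}{\mu_0(C)}\le\Ex\,D(\mu\|\mu_0)=I(\cO;X^n)\le n\log|\mathcal X| .
\]
The partition of $\sT\cup\sT'$ is finer. If $C'\subset C$ is its subcube containing $\cO$, then
\[
D(\sigma_{\sT\cup\sT'}\|\sigma_\sT)=\Ex\log\frac{\mu(C'|C)}{\mu_0(C'|C)}=J(\sT\cup\sT')-J(\sT).
\]
The middle term is a conditional divergence. By convexity, it does not decrease when $\mu$ is further conditioned on $\Omega$. After this conditioning, the ratio equals $2^{|(Q\cap\sT')\setminus\sT|}$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:poly}}\label{app:poly}

The proof replaces Bob's symbols by Eve's, one random block at a time. While a block is being replaced, the oracle is queried without looking at that block.

Call a channel \emph{positive} if all its entries are positive, after unused outputs are deleted. For a channel $W$, an input law $P$, and a vector $v$ with $\sum_xv(x)=0$, put
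\[
F_W(P,v)=\sum_y\frac{(vW)(y)^2}{(PW)(y)} .
\]
For positive channels, write $W\prec W'$ if $F_W\le(1-\delta')F_{W'}$ everywhere for some $\delta'>0$. We use two known facts.
\begin{itemize}
\item[(F1)] $W'$ is less noisy than $W$ if and only if $\chi^2(P'W\|PW)\le\chi^2(P'W'\|PW')$ for all $P,P'$ \cite[Theorem 1]{mp}. The less noisy order is preserved by products \cite{ckbook}.
\item[(F2)] On a finite product probability space, let $\mathcal T$ be the averaging operator that resamples each coordinate independently with probability $\kappa$. Then $\|\mathcal Tf\|_q\ge\|f\|_p$ for positive $f$, whenever $q<p<1$ and $1-\kappa\le(1-p)/(1-q)$ \cite{mos}.
\end{itemize}
For a sender and randomized algorithms $\sA,\sA'$ that receive channel outputs of $X^n$, define
\[
\mathrm{miss}(\sA,\sA')=\Ex\sum_{q\in Q}\min\big\{\Pr\{q\in\sA\,|\,\Omega,\cO\},\ \Pr\{q\notin\sA'\,|\,\Omega,\cO\}\big\}.
\]
This bounds $\Pr\{Q\cap\sA\not\subset\sA'\}$ under every coupling of the two inputs.

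\begin{proposition}\label{prop:rounds}
Let $W\prec W'$ be positive channels, and let $d\ge0$. There is $c$ with the following property for all $n$, $N\ge2$ and $0<\varepsilon<1/2$. For every sender and every $d$-round algorithm $\sA$ on the output of $W^n$, each making at most $N$ queries, there is a $d$-round algorithm $\sA'$ on the output of $W'^n$ that makes at most $(N/\varepsilon)^c$ queries and satisfies $\mathrm{miss}(\sA,\sA')\le\varepsilon$.
\end{proposition}
\begin{IEEEproof}
We use induction on $d$, for all pairs of channels at once. The case $d=0$ is trivial.

\emph{Step 1: intermediate channels.} Write $W=(1-\alpha)W^\circ+\alpha\,\mathrm{unif}$, where $\mathrm{unif}$ outputs a uniform symbol. Since $W$ is positive, $F_{W^\circ}\le(1+O(\alpha))F_W$. Fix $\alpha>0$ so small that $W^\circ$ is positive and $W^\circ\prec W'$. Fix an integer $K>2/\alpha$, and put $\eta=\varepsilon^2/((4K+4)N^2)$.

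Let $W_0$ be $W^\circ$ followed by erasure with probability $2/K$. For $1\le k\le K$, let $W_k$ use $W'$ with probability $(k-1)/K$, erase with probability $1/K$, and use $W^\circ$ otherwise. Its output shows which case occurred. The form $F$ is linear under such mixtures, so $W_0\prec W_1\prec\cdots\prec W_K$.

\emph{Step 2: amplification.} An output of $W$ can be simulated from an output of $W_0$. One fills the erasures with uniform symbols, and replaces each other symbol by a uniform one with a suitable positive probability. All entries of this kernel $\Lambda$ are at least some constant $\kappa\in(0,1)$. Let $\sA_0$ run $\sA$ in parallel on $m=\lceil\eta^{-2/\kappa}\rceil$ independent simulations from one output of $W_0^n$.

Fix $(\Omega,\cO)$ and $q$. Let $f(y^n)$ be the probability that $\sA$ queries $q$ on input $y^n$, and let $\bar f=\Lambda^nf$. In coordinate $i$ we can write $\Lambda=(1-\kappa)\Lambda_i+\kappa W(\cdot|x_i)$, where the kernel $\Lambda_i$ carries $W_0(\cdot|x_i)$ to $W(\cdot|x_i)$. Thus $\bar f=(\bigotimes_i\Lambda_i)\mathcal Tf$. Put $p=\kappa/2$. Jensen's inequality, (F2) with the exponents $\pm p$ (extended to $f\ge0$ by a limit), and $f\le1$ give
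\[
\Ex\bar f^{-p}\le\Ex(\mathcal Tf)^{-p}\le1/\Ex f^p\le1/\Ex f .
\]
Since $(1-\bar f)^m\le(m\bar f)^{-p}$, it follows that
\begin{equation}\label{eq:amp}
\Pr\{q\in\sA\,|\,\Omega,\cO\}\,\Pr\{q\notin\sA_0\,|\,\Omega,\cO\}\le m^{-p}\le\eta .
\end{equation}

\emph{Step 3: targets.} Extend the sender so that it also simulates its own output of $W^n$ and runs $\sA$ on it. The extended sender makes at most $2N$ queries. For $j\le N$, let $V_j$ be the $j$th query of the original sender if that query exists and occurs in this run of $\sA$. Otherwise let $V_j$ be a fixed point $\star$. By \eqref{eq:amp}, $\Pr\{V_j\notin\sA_0\cup\{\star\}\}\le\eta$.

Put $\lambda=\eta/(mN+1)$. For $V=V_j$ and an observation $G$, define
\[
\rho(G)=\min_h\Ex\Big[(1-h(V,G))^2+\lambda\sum_vh(v,G)^2\Big].
\]
The minimizer is $h(v,g)=P(v|g)/(P(v|g)+\lambda)$, and for it the bracket is at most $2$. Moreover,
\begin{equation}\label{eq:rho}
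\rho(G)=\Ex\frac{\lambda}{\lambda+P(V|G)}=1-\sum_v\sum_g\frac{P(v,g)^2}{P(v,g)+\lambda P(g)} .
\end{equation}

\emph{Step 4: replacing the blocks.} Let $\sT_0$ consist of the first $d-1$ rounds of $\sA_0$. Apply the induction hypothesis $K$ times to the extended sender. This gives $(d-1)$-round algorithms $\sT_k$ on the output of $W_k^n$, each with $(N/\varepsilon)^{O(1)}$ queries, such that $\mathrm{miss}(\sT_{k-1},\sT_k)\le\eta$ for $1\le k\le K$.

Give the coordinates independent uniform labels in $\{1,\ldots,K\}$, and draw independent outputs of $W^\circ$ and $W'$ at every coordinate. Let $G_k$ consist of the labels, the outputs of $W'$ at labels up to $k$, and the outputs of $W^\circ$ at the other labels. For $k\ge1$, run $\sT_k$ on $G_k$ with the outputs at label $k$ erased. This input is also a function of $G_{k-1}$. Let $\tau_k$ record the coins and the answers of this run. Run $\sA_0$ on $G_0$ with labels $1$ and $2$ erased. We claim that
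\begin{align}
\rho(G_k,\tau_k)&\le\rho(G_{k-1},\tau_k), && 1\le k\le K,\label{eq:h1}\\
\rho(G_k,\tau_{k+1})&\le\rho(G_k,\tau_k)+2\eta, && 1\le k<K,\label{eq:h2}\\
\rho(G_0,\tau_1)&\le3\eta.\label{eq:h3}
\end{align}

For \eqref{eq:h1}, condition on the labels, on $\tau_k$, and on the outputs in $G_k$ at labels other than $k$. The outputs at label $k$ then depend on $V$ only through the inputs at label $k$. So, for each $v$, the measures $P(v,\cdot)$ and $P(v,\cdot)+\lambda P(\cdot)$ in \eqref{eq:rho} are the images of two fixed input measures under a power of $W^\circ$ or of $W'$. After normalizing these measures, (F1) shows that the sum over $g$ is at least as large for $W'$.

For \eqref{eq:h2}, an observer of $(G_k,\tau_{k+1})$ runs $\sT_k$ on the completed table $\sigma_{\sT_{k+1}}$. By Lemma \ref{lem:table}(a), this run can be coupled with the true run so that they agree unless $\sT_k$ makes a query of the extended sender that $\sT_{k+1}$ missed. That has probability at most $\eta$. The observer then applies the minimizer for $(G_k,\tau_k)$.

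For \eqref{eq:h3}, the observer simulates $\sT_0$ in the same way. This determines all the queries of $\sA_0$, including those of its last round. Taking $h$ to be the indicator of these points and $\star$ gives $\rho\le2\eta+\lambda(mN+1)=3\eta$.

\emph{Step 5: the last round.} The three claims give $\rho(G_K,\tau_K)\le(2K+2)\eta$. The algorithm $\sA'$ draws the labels and runs $\sT_K$. In one more round, it queries every $v$ such that $\Pr\{V_j=v\,|\,G_K,\tau_K\}>\lambda$ for some $j$. There are at most $N/\lambda$ such points. By \eqref{eq:rho}, $\Pr\{V_j\notin\sA'\}\le(4K+4)\eta$.

Let $a_j$ and $b_j$ be the two conditional probabilities in $\mathrm{miss}(\sA,\sA')$ for the $j$th query of the original sender, taken to be zero if there is no such query. Given $(\Omega,\cO)$, the run of $\sA'$ is independent of the run of $\sA$ in Step 3. Hence $\Ex[a_jb_j]\le(4K+4)\eta$, and
\[
\mathrm{miss}(\sA,\sA')\le\sum_{j\le N}\sqrt{\Ex[a_jb_j]}\le\varepsilon .
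\]
\end{IEEEproof}

We now prove Theorem \ref{thm:poly}. Let $W=P_{Y|X}$ and $\tilde W=P_{Z|X}$. By assumption, $\tilde W$ followed by erasure with probability $\delta$ is less noisy than $W$. So (F1) gives $F_W\le(1-\delta)F_{\tilde W}$ at every $P$ of full support.

Let $P_0$ be the uniform input law. Eve replaces each of her symbols, with probability $\beta$, by an independent sample of $P_0\tilde W$. The resulting channel $W'$ is positive. With $P_\beta=(1-\beta)P+\beta P_0$,
\[
F_{W'}(P,v)=(1-\beta)^2F_{\tilde W}(P_\beta,v)\ge\frac{(1-\beta)^2}{1-\delta}F_W(P_\beta,v)\ge\frac{1-O(\beta)}{1-\delta}F_W(P,v),
\]
where the last step uses the positivity of $W$. Thus $W\prec W'$ for small $\beta$. Add the queries $\langle S\rangle$ and $\langle\hat S\rangle$ as in the proof of Theorem \ref{thm:attack}, and apply Proposition \ref{prop:rounds} with $d+1$ rounds. Eve outputs the list $\{s:\langle s\rangle\in\sA'\}$. \hfill\IEEEQED

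\end{document}
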